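\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\miq}{miq}
\DeclareMathOperator{\cli}{cli}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ce}{\hat{\mathbb{C}}}
\newcommand{\comp}{\mathsf{c}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[One identity for six circles]{Miquel moves, Clifford moves and urban renewal from one identity for six circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Affolter proved that the Miquel move acts on the centers of a circle pattern as the Clifford move, and on the distances between centers as urban renewal. We give a short proof of both theorems. Suitably scaled, the equations of the six circles in Miquel's theorem satisfy $P\tilde P=P_1P_3-P_2P_4$, and the relation between the six centers is a single coefficient of this identity. The theorems follow by evaluating that coefficient at the centers. No genericity assumption is needed, and the incidence theorems of Miquel and Clifford are obtained along the way.
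\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Miquel dynamics, proposed by Kenyon and introduced by Ramassamy \cite{ramassamy}, evolve a circle pattern by repeated use of Miquel's six circle theorem. Affolter \cite{affolter} showed that a single move changes the circle centers according to Clifford's four circle theorem. By work of Konopelchenko and Schief \cite{ks}, this means that the centers solve the discrete Schwarzian KP equation. Affolter also showed that the distances between the centers undergo urban renewal. His proof first establishes that the new center is independent of the radii. It then treats one case with Menelaus's theorem, and the other by deforming the circles into part of a Clifford configuration and comparing ideal hyperbolic tetrahedra.

Kenyon, Lam, Ramassamy and Russkikh \cite[Section 5]{klrr} independently obtained the relation between the centers and the link to dimers. They define a central move, which exchanges the two roots of a quadratic equation, and identify it with the Miquel move. They also observe that the two roots are isogonal conjugates. Later accounts such as \cite{thesis,ysystems} quote the result from these two papers.

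In both approaches a quadratic equation is written down from the five old centers, and the task is to recognize its second root as the center of the sixth circle. Our proof does not have this step. One polynomial division produces the equation of the sixth circle (Lemma \ref{lem:circles}). The quadratic equation, already factored, is the leading coefficient of the result (Lemma \ref{lem:centers}). Straight lines, tangencies and collinear triples of centers need no separate treatment in these two lemmas.

The tools are classical. Lemma \ref{lem:circles} is an explicit form of the proof of Miquel's theorem by eight associated points, familiar from quadrilateral nets in quadrics \cite{doliwa,bs}. Lemma \ref{lem:clifford} is a result of \cite{ks}, which we prove with the well known description of the Miquel point of four lines by a spiral similarity \cite{spiral}. The count of matchings is the usual verification of urban renewal \cite{propp,gk}. Our contribution is the observation that the centers can be read off from Lemma \ref{lem:circles}. None of the cited results is assumed below.

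Section \ref{sec:prelim} recalls the definitions and section \ref{sec:main} states the two theorems. Section \ref{sec:identity} contains the identity and section \ref{sec:clifford} relates it to Clifford's configuration. The theorems are deduced in section \ref{sec:proofs}, and section \ref{sec:remarks} collects some remarks.

\section{Preliminaries}\label{sec:prelim}

The setting is that of \cite{affolter}. The index $k$ is always taken modulo $4$.

\subsection{Surface graphs and mutation}
Let $G$ be a finite simple bipartite graph, cellularly embedded in a closed oriented surface, with all vertex degrees at least $3$. Let $f$ be a quadrilateral face with vertices $v_1,\dots,v_4$. Denote by $f_k$ the face across the side $e_k=v_{k-1}v_k$. Let $L$ be the set of those $k$ for which $v_k$ has degree $3$, and for $k\in L$ let $\tilde v_k$ be the third neighbour of $v_k$.

\begin{definition}
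The \emph{mutation} $\tilde G$ of $G$ at $f$ is obtained as follows. Delete the four sides $e_k$. For $k\in L$, delete $v_k$ and the edge $v_k\tilde v_k$. For $k\notin L$, add a new vertex $\tilde v_k$ and the edge $v_k\tilde v_k$. Finally, add the four sides $\tilde e_k=\tilde v_{k-1}\tilde v_k$, which bound the face $f$ of $\tilde G$.
\end{definition}

We call $v_k\tilde v_k$ the $k$-th \emph{leg}. It separates $f_k$ from $f_{k+1}$, and it belongs to $G$ if $k\in L$ and to $\tilde G$ otherwise. Edges other than sides and legs are \emph{outer edges}. They are common to both graphs and have the same incident faces in both.

\subsection{Dimer statistics and urban renewal}
Given positive edge weights $\omega$, the weight $\omega(M)$ of a set $M$ of edges is the product of their weights. A perfect matching $M$ has probability $\omega(M)/Z$, where $Z$ is the total weight of all perfect matchings. Let $N_f$ be the set of edges incident only to faces among $f,f_1,\dots,f_4$. It contains the sides and the legs, so its complement $N_f^\comp$ consists of outer edges.

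\begin{definition}\label{def:urban}
Weights $\omega$ on $G$ and $\tilde\omega$ on $\tilde G$ are \emph{related by urban renewal} if
\begin{itemize}
\item[(i)] they agree on $N_f^\comp$, and
\item[(ii)] for every perfect matching $M_0$ of $G$, the event that the random matching agrees with $M_0$ on $N_f^\comp$ has the same probability in $(G,\omega)$ and in $(\tilde G,\tilde\omega)$.
\end{itemize}
\end{definition}

\subsection{Circle patterns}
Straight lines count as circles in $\Ce$, with center $\infty$. Intersections of distinct circles are listed with multiplicity, so $c\cap c'=\{A,A\}$ means that $c$ and $c'$ touch at $A$.

\begin{definition}
A \emph{circle pattern} $z$ assigns a point $z(v)\in\Ce$ to each vertex of $G$, such that the vertices of each face $g$ lie on a circle, with center $z^*(g)$. Adjacent vertices must have distinct images, and adjacent faces distinct centers. The quadrilateral $f$ is \emph{valid} if $z^*(f_k)\neq z^*(f_{k+1})$ for all $k$.
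\end{definition}

Fix a valid face $f$. Write $c,c_k$ for the circles of $f,f_k$, write $m,m_k$ for their centers, and put $I_k=z(v_k)$. Then
\begin{align}
m\neq m_k,\qquad m_k\neq m_{k+1}.\label{eq:valid}
\end{align}
In particular $c\neq c_k$ and $c_k\neq c_{k+1}$, and there are points $\tilde I_k$ such that
\begin{align}
c\cap c_k=\{I_{k-1},I_k\},\qquad c_k\cap c_{k+1}=\{I_k,\tilde I_k\}.\label{eq:incidence}
\end{align}
For finite centers, the \emph{star-ratio} at $f$ is
\begin{align}
\sr(m;m_1,m_2,m_3,m_4)=-\frac{(m_1-m)(m_3-m)}{(m_2-m)(m_4-m)}.
\end{align}
Shifting the labels inverts it, so its positivity does not depend on the labeling. The \emph{Kasteleyn} patterns of \cite{affolter} have a positive star-ratio at every face. We only need this at $f$.

\begin{definition}\label{def:miquel}
Suppose that $m,m_1,\dots,m_4$ are not on a line. The \emph{Miquel move} yields the circle pattern $\miq_f(z)$ of $\tilde G$ in which $\tilde v_k$ is placed at $\tilde I_k$, and $c$ is replaced by the circle $\tilde c$ through $\tilde I_1,\dots,\tilde I_4$. We denote the center of $\tilde c$ by $\tilde m$.
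\end{definition}

That the result is a circle pattern presupposes $\tilde I_k\neq\tilde I_{k+1}$ (but see section \ref{sec:remarks}). At least three of the $\tilde I_k$ are then distinct, so at most one circle contains them all. Indeed, otherwise $\tilde I_1=\tilde I_3$ and $\tilde I_2=\tilde I_4$. Every $c_k$ passes through these two points, and so does $c$ by \eqref{eq:incidence}. This puts the five centers on a line.

Now suppose that $m,m_1,\dots,m_4$ satisfy \eqref{eq:valid} and are not on a circle. Let $\gamma_k$ be the circle through $m,m_{k-1},m_k$. The circles $\gamma_{k-1}$ and $\gamma_{k+1}$ are distinct, because together they contain all five points. Define a point $J_k$ and a circle $\tilde\gamma_k$ by
\begin{align}
\gamma_{k-1}\cap\gamma_{k+1}=\{m,J_k\},\quad
\tilde\gamma_k\cap\gamma_{k-1}=\{m_{k-1},J_k\},\quad
\tilde\gamma_k\cap\gamma_{k+1}=\{m_k,J_k\}.\label{eq:gamma}
\end{align}
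Thus $\tilde\gamma_k$ is the circle through $m_{k-1},m_k,J_k$, with a tangency prescribed if $J_k$ equals $m_{k-1}$ or $m_k$. Clifford's theorem, which Lemma \ref{lem:clifford} reproves, says that the four circles $\tilde\gamma_k$ have exactly one common point outside $\{m_1,\dots,m_4\}$.

\begin{definition}
The \emph{Clifford move} $\cli_f$ replaces $z^*(f)=m$ by this common point and keeps all other values of $z^*$.
\end{definition}

\section{Main theorems}\label{sec:main}

The following are Theorems 3.1 and 3.3 of \cite{affolter}.

\begin{theorem}\label{th:clifford}
Let $f$ be a valid face of a circle pattern $z$, and suppose that the centers $m,m_1,\dots,m_4$ are not on a circle. Then
\begin{align}
(\miq_f(z))^*=\cli_f(z^*).
\end{align}
\end{theorem}

\begin{definition}
For a circle pattern $z$ with finite centers, the edge weights $\psi(z)$ give the edge between the faces $g$ and $g'$ the weight $|z^*(g)-z^*(g')|$.
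\end{definition}

\begin{theorem}\label{th:dimers}
Let $f$ be a valid face of a circle pattern $z$ with finite centers, and suppose that $m,m_1,\dots,m_4$ are not on a line. If the star-ratio at $f$ is positive, in particular if $z$ is Kasteleyn, then $\psi(z)$ and $\psi(\miq_f(z))$ are related by urban renewal.
\end{theorem}

Both proofs are completed in section \ref{sec:proofs}.

\section{The six circle identity}\label{sec:identity}

A \emph{Hermitian polynomial} is an expression
\begin{align}
P=a\zeta\bar\zeta+\bar b\zeta+b\bar\zeta+d,\qquad a,d\in\R,\quad b\in\C.\label{eq:hermitian}
\end{align}
We count $\infty$ as a zero of $P$ if $a=0$. Every circle is the zero set of such a polynomial, its \emph{equation}, which is unique up to a real factor. Conversely, a nonzero Hermitian polynomial with more than one zero is the equation of a circle with center $-b/a\in\Ce$. We use two elementary facts.
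\begin{itemize}
\item[(a)] Substituting $(p\zeta+q)/(r\zeta+s)$ for $\zeta$ and multiplying by $|r\zeta+s|^2$ expresses a Hermitian polynomial in another M\"obius coordinate. This preserves homogeneous identities between such polynomials.
\item[(b)] If a circle meets $\R\cup\{\infty\}$ in $\{A,B\}\subset\R$, then its equation restricts on the real axis to a nonzero real multiple of $(t-A)(t-B)$. This includes the case $A=B$.
\end{itemize}

\begin{lemma}\label{lem:circles}
Let $c,c_1,\dots,c_4$ be circles as in \eqref{eq:incidence}. They have equations $P,P_1,\dots,P_4$ such that
\begin{align}
P\tilde P=P_1P_3-P_2P_4,\label{eq:circles}
\end{align}
where $\tilde P$ is a nonzero Hermitian polynomial vanishing at $\tilde I_1,\dots,\tilde I_4$.
\end{lemma}

\begin{proof}
Choose a coordinate in which $c$ is the real axis and the $I_k$ are finite, and take $P=i(\zeta-\bar\zeta)$. By (b), both $P_1P_3$ and $P_2P_4$ restrict on $c$ to nonzero real multiples of $\prod_k(t-I_k)$. Rescale $P_1$ so that they agree there. Then $P_1P_3-P_2P_4$, as a polynomial in the two variables $\zeta$ and $\bar\zeta$, vanishes for $\bar\zeta=\zeta$ and is therefore divisible by $P$. The quotient $\tilde P$ is real valued and has degree at most one in each variable, so it is Hermitian.

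Next choose a coordinate in which $c_1$ is the real axis and $I_1,\tilde I_1,I_4,\tilde I_4$ are finite. By (b), the restriction of \eqref{eq:circles} to $c_1$ reads
\begin{align}
(t-I_4)(t-I_1)\,\tilde P(t)=\kappa\,(t-I_1)(t-\tilde I_1)\,(t-I_4)(t-\tilde I_4),\qquad\kappa\neq0.
\end{align}
Hence $\tilde P(t)=\kappa(t-\tilde I_1)(t-\tilde I_4)$, so $\tilde P$ is nonzero and vanishes at $\tilde I_1$ and $\tilde I_4$. Restricting to $c_3$ gives the zeros $\tilde I_2$ and $\tilde I_3$.
\end{proof}

This proves Miquel's theorem, and it shows that $\tilde P$ is an equation of the circle $\tilde c$ in Definition \ref{def:miquel}. To include centers at infinity, write $[p]=\zeta-p$ for $p\in\C$ and $[\infty]=1$.

\begin{lemma}\label{lem:centers}
The six centers of a Miquel move satisfy a polynomial identity
\begin{align}
[m]\,[\tilde m]=\lambda\,[m_1]\,[m_3]+\mu\,[m_2]\,[m_4]\label{eq:centers}
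\end{align}
with nonzero constants $\lambda,\mu$.
\end{lemma}

\begin{proof}
In the equation \eqref{eq:hermitian} of a circle with center $p$, the coefficient of $\bar\zeta$ is $a\zeta+b$, a nonzero multiple of $[p]$. Now compare the coefficients of $\bar\zeta^2$ in \eqref{eq:circles}.
\end{proof}

\section{Clifford configurations}\label{sec:clifford}

\begin{lemma}\label{lem:clifford}
Suppose that $m,m_1,\dots,m_4\in\Ce$ satisfy \eqref{eq:valid} and are not on a circle. If $\tilde m$ satisfies \eqref{eq:centers} with $\lambda,\mu\neq0$, then $\tilde m$ is the unique common point of $\tilde\gamma_1,\dots,\tilde\gamma_4$ outside $\{m_1,\dots,m_4\}$.
\end{lemma}

\begin{proof}
Substituting a M\"obius map for $\zeta$ and clearing the denominator turns $[p]$ into a nonzero multiple of $[p']$, where $p'$ is the preimage of $p$. So the statement is M\"obius invariant, and we may assume $m=\infty$. Then the $m_k$ are finite, $\gamma_k$ is the line $m_{k-1}m_k$, and the coefficient of $\zeta^2$ in \eqref{eq:centers} gives $\mu=-\lambda$. Thus $[\tilde m]$ takes the nonzero values $\lambda(m_2-m_1)(m_1-m_4)$ at $m_1$ and $\lambda(m_2-m_1)(m_2-m_3)$ at $m_2$. Therefore $\tilde m\neq m_1,m_2$ and
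\begin{align}
\frac{\tilde m-m_2}{\tilde m-m_1}=\frac{m_3-m_2}{m_4-m_1}=:\rho,
\end{align}
where the left side is $1$ if $\tilde m=\infty$.

This is the inscribed angle condition for $\tilde m\in\tilde\gamma_2$. In detail, the points $p$ with $(p-m_2)/(p-m_1)\in\rho\R\cup\{\infty\}$ form a circle through $m_1$ and $m_2$. It contains $J_2$, because $J_2$ lies on the lines $\gamma_1=m_1m_4$ and $\gamma_3=m_2m_3$, which are parallel if $J_2=\infty$. Its tangent at $m_2$ has direction $\rho(m_2-m_1)$, which is that of $\gamma_3$ if $J_2=m_2$, and symmetrically if $J_2=m_1$. So this circle is $\tilde\gamma_2$. Shifting the indices shows that $\tilde m$ lies on every $\tilde\gamma_k$ and differs from every $m_k$.

If there were a second such point, then $\tilde\gamma_k$ and $\tilde\gamma_{k+1}$ would share three points, the third being $m_k$. All four circles would then coincide, and $\tilde\gamma_2$ would contain $m_4\in\gamma_1$ and $m_3\in\gamma_3$. By \eqref{eq:gamma} this forces $m_4=J_2=m_3$, contrary to \eqref{eq:valid}.
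\end{proof}

\section{Circle patterns and the Miquel move}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:clifford}]
Both moves change $z^*$ only at $f$. There the Miquel move produces $\tilde m$, which by Lemmas \ref{lem:centers} and \ref{lem:clifford} is the point produced by the Clifford move.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dimers}]
The weights of the old sides, the new sides and the legs are
\begin{align}
x_k=|m-m_k|,\qquad y_k=|\tilde m-m_k|,\qquad \ell_k=|m_k-m_{k+1}|.
\end{align}
Put $D=x_1x_3+x_2x_4$. Setting $\zeta=m$ in \eqref{eq:centers} shows that $\mu/\lambda$ is the star-ratio at $f$. As it is positive, it equals $x_1x_3/(x_2x_4)$. In particular $\lambda+\mu\neq0$, so the coefficient of $\zeta^2$ shows that $\tilde m$ is finite and $\lambda+\mu=1$. Hence $\lambda=x_2x_4/D$ and $\mu=x_1x_3/D$. Setting $\zeta=m_k$ in \eqref{eq:centers}, taking absolute values and dividing by $x_k$, we obtain
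\begin{align}
y_k=\ell_{k-1}\ell_k\,\frac{x_{k+2}}{D}.\label{eq:renewal}
\end{align}
Up to the gauge factors $\ell_k$, this is the classical urban renewal formula. For completeness we check that it implies the conditions of Definition \ref{def:urban}. The outer edges keep their weights $\omega=\psi(z)$, which gives (i).

For (ii), say that the sides $e_k$ and $\tilde e_k$ cover the corners $k-1$ and $k$. For $S\subset\{1,2,3,4\}$, let $A(S)$ be the total weight of the sets of old sides that cover each corner in $S$ once and no other corner. Define $\tilde A(S)$ in the same way with the new sides, and put $\ell(S)=\prod_{k\in S}\ell_k$. Both $A(S)$ and $\tilde A(S^\comp)$ vanish except in the following cases:
\[
\begin{array}{c|ccc}
S & \emptyset & \{k-1,k\} & \{1,2,3,4\}\\ \hline
A(S) & 1 & x_k & D\\
\tilde A(S^\comp) & y_1y_3+y_2y_4 & y_{k+2} & 1
\end{array}
\]
In each column, \eqref{eq:renewal} gives $\tilde A(S^\comp)=\ell(S^\comp)A(S)/D$.

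Say that a perfect matching has \emph{type} $(O,S)$ if $O$ is its set of outer edges, and the set of corners covered by its sides is $S$ in the case of $G$, and $S^\comp$ in the case of $\tilde G$. Its legs are then forced: they are indexed by $L\setminus S$ in $G$ and by $S\setminus L$ in $\tilde G$. Among the vertices common to both graphs, sides and legs cover the same ones in either case, namely $v_k$ for $k\in S\setminus L$ and $\tilde v_k$ for $k\in L\setminus S$. So the same types occur in $G$ and in $\tilde G$, with total weights
\begin{align}
\omega(O)\,\ell(L\setminus S)\,A(S)\qquad\text{and}\qquad\omega(O)\,\ell(S\setminus L)\,\tilde A(S^\comp)
\end{align}
respectively. The second is $\ell(L^\comp)/D$ times the first. This factor does not depend on the type, so every type has the same probability in both graphs. The events in (ii) are unions of types, because $N_f^\comp$ consists of outer edges.
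\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Suppose that all six centers are finite, and let $X$ be the star-ratio at $f$. Evaluating \eqref{eq:centers} at $m$ and at $\tilde m$ gives
\begin{align}
X=\sr(m;m_1,m_2,m_3,m_4)=\mu/\lambda=\sr(\tilde m;m_1,m_2,m_3,m_4),
\end{align}
which is the form in which the relation appears in \cite{affolter,klrr}. If each circle is represented by its power function $\Pi=|\zeta-\text{center}|^2-\text{radius}^2$, then \eqref{eq:circles} becomes
\begin{align}
(1+X)\,\Pi\,\tilde\Pi=\Pi_1\Pi_3+X\,\Pi_2\Pi_4.
\end{align}
So under Miquel dynamics the powers of any fixed point obey an octahedron recurrence with coefficients.

The assumption $\tilde I_k\neq\tilde I_{k+1}$ served only to ensure that the points $\tilde I_k$ determine $\tilde c$. If it fails, the output of the move is no longer a circle pattern, but one can still take $\tilde c$ to be the zero set of $\tilde P$. This is a circle or a single finite point, regarded as its own center. With this convention both theorems hold with the same proofs.

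\end{document}
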